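\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Conformal Killing vectors of all Bianchi I spacetimes,\\ diagonal or not, in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the conformal algebra of every Bianchi I spacetime of dimension $n+1\ge4$. The spatial metric need not be diagonal, and no assumption is made on the Petrov type, the isotropy or the matter. Either all conformal Killing vectors (CKVs) preserve the homogeneous slices, in which case there is at most one besides the spatial isometries, or the metric is conformal to a member of three explicit families. The list contains non-diagonal metrics which are absent from the earlier classifications, already in four dimensions. As applications we find the sharp bound for the conformal algebra of a Bianchi I spacetime which is not conformally flat, and all Kasner type and perfect fluid metrics with a proper CKV.
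\end{abstract}

\section{Introduction}

A Bianchi I spacetime is a cosmological model whose spatial sections are the orbits of an abelian group of isometries \cite{Stephani}. In dimension $n+1$ its metric can be written
\begin{equation}
g=-dt^2+h_{ij}(t)\,dx^idx^j,\qquad (t,\bx)\in I\times\R^n, \label{metric}
\end{equation}
where $I$ is an open interval and $h(t)$ is a smooth positive definite matrix. We take $n\ge3$ throughout. The metric is called diagonal if a constant linear change of $\bx$ diagonalizes $h(t)$ for all $t$. This is automatic for a perfect fluid, but it is a real restriction when there is anisotropic stress. If $h(t)$ is a function times a constant matrix, (\ref{metric}) is a spatially flat Friedmann--Robertson--Walker (FRW) metric.

A vector field $X$ is a conformal Killing vector (CKV) with conformal factor $\psi$ if $\mathcal L_Xg=2\psi g$. It is a Killing vector (KV) if $\psi=0$ and a homothetic vector (HV) if $\psi$ is constant. We call it proper if $\psi$ is not constant. Each CKV gives a first integral of the null geodesics and a symmetry of the conformally invariant wave equations.

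The known classifications concern diagonal metrics in four dimensions. Maartens and Mellin \cite{MM} found a proper CKV in the locally rotationally symmetric (LRS) case, and Apostolopoulos and Tsamparlis \cite{AT} settled that case completely. Diagonal metrics with three different scale factors were treated in \cite{TA} by means of the Defrise-Carter theorem, and in \cite{SI} by direct integration. Tsamparlis, Paliathanasis and Karpathopoulos \cite{TPK} classified them by successive reduction to decomposable spaces. They obtained two conformally flat families, built on the metrics called RT and ART, and two families $B_1$, $B_2$ with one CKV besides the translations. Their method was later applied to Bianchi types III and V \cite{MTP}. Homotheties of vacuum Bianchi I metrics were studied in \cite{McS}. The reduction in \cite{TPK} needs a diagonal metric, and we know of no classification for non-diagonal metrics or for $n>3$.

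In this paper we solve the problem for all metrics (\ref{metric}), and we give the whole conformal algebra in each case (Theorem \ref{main}). In four dimensions two new kinds of metric appear. The families $B_1$, $B_2$ turn out to be the diagonal members of a family labelled by an arbitrary real matrix. There is also a non-diagonal family which is neither conformally flat nor LRS, is not locally conformal to any diagonal Bianchi I metric, and admits two independent proper CKVs. In higher dimensions there are further families, with conformal algebras of dimension up to $\binom n2+3$.

The method uses the fact that the translations act on the finite dimensional conformal algebra as commuting linear operators. It is therefore enough to look for CKVs with exponential or polynomial dependence on $\bx$, and for these the conformal equations are ordinary differential equations which can be solved in closed form.

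The paper is arranged as follows. Section \ref{prelim} contains three propositions and the statement of the classification. Sections \ref{classR} and \ref{classE} treat the two classes into which the metrics fall. Section \ref{exact} applies the result to Kasner type metrics and to perfect fluids, and section \ref{disc} discusses it. The propositions are proved in appendix \ref{appA} and the conformal algebras are computed in appendix \ref{appB}.

\section{Preliminaries}\label{prelim}

Let $\fc$ be the Lie algebra of CKVs of (\ref{metric}). We use three standard facts \cite{Eisenhart,DT}. The dimension of $\fc$ is at most $\binom{n+3}{2}$. If $g$ is conformally flat then $\fc\cong\so(2,n+1)$, because $I\times\R^n$ is simply connected. A KV is determined by its value and its first covariant derivative at one point.

We regard $h$ also as a map from vectors to covectors, and a product of two covectors is their symmetric product. We write $x=x^1$, $y=x^2$, and $d\bz_q^2$ for the Euclidean metric in the last $q$ coordinates. A dot is the derivative with respect to the time coordinate in use. With $\Theta=\frac12h^{-1}\dot h$, the Ricci tensor of (\ref{metric}) is
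\begin{equation}
R^0{}_0=\tr(\dot\Theta+\Theta^2),\qquad R_{0i}=0,\qquad (R^i{}_j)=\dot\Theta+(\tr\Theta)\,\Theta. \label{ricci}
\end{equation}
For $X=T\partial_t+Y^i\partial_i$ the conformal equations are $\psi=\dot T$ and
\begin{align}
h_{ij}\dot Y^j&=\partial_iT, \label{ck1}\\
T\dot h_{ij}+h_{kj}\,\partial_iY^k+h_{ik}\,\partial_jY^k&=2\dot T\,h_{ij}. \label{ck2}
\end{align}

For any function $\Omega(t)>0$, the new time $ds=dt/\Omega$ gives
\begin{equation}
g=\Omega^2\hat g,\qquad \hat g=-ds^2+\hat h,\qquad \hat h=\Omega^{-2}h. \label{gauge}
\end{equation}
The metric $\hat g$ is again of the form (\ref{metric}) and has the same CKVs. The time component of $X$ becomes $T/\Omega$. We call (\ref{gauge}) a change of gauge, and we drop the hats when only one gauge is in use. Two metrics are \emph{equivalent} if they are related by a change of gauge, a constant linear change of $\bx$ and a map $s\mapsto\pm s+s_0$.

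We say that a CKV \emph{preserves the slices} if its time component does not depend on $\bx$.

\begin{proposition}\label{p1}
If a CKV preserves the slices then $Y=M\bx+v$, with a constant matrix $M$ and a constant vector $v$, and
\begin{equation}
T\dot h+M^{\mathsf T}h+hM=2\dot Th. \label{norm}
\end{equation}
If $g$ is not FRW, then $T$ either vanishes identically or has no zero. In particular the time components of such CKVs form a space of dimension at most one.
\end{proposition}

\begin{proposition}\label{p2}
If some CKV does not preserve the slices, then there is at least one of the following:
\begin{itemize}
\item[(a)] a non-zero complex CKV $e^{k\cdot\bx}\,(\tau(t)\partial_t+\xi^i(t)\partial_i)$, where $k\ne0$ is a constant complex covector;
\item[(b)] a real CKV with $T=\tau_0(t)+\tau_i(t)x^i$, where the $\tau_i$ are not all identically zero.
\end{itemize}
\end{proposition}

\begin{proposition}\label{p3}
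Suppose that a real spatial vector $U(s)$ and a real constant $\epsilon$ satisfy
\begin{equation}
\dot h=-2\,dx\,(hU),\qquad \dot U=\epsilon\,h^{-1}dx. \label{Ueq}
\end{equation}
Then, in suitable linear coordinates, $h=a^2dx^2+(dy+\lambda b\,dx)^2+d\bz_{n-2}^2$, where $a>0$, $\ddot a=Ka$, $\dot b=a$, and $K,\lambda$ are constants. Conversely, every such $h$ satisfies (\ref{Ueq}) with
\begin{equation}
U=-\frac{\dot a}{a}\,(\partial_x-\lambda b\,\partial_y)-\lambda a\,\partial_y,\qquad \epsilon=\dot a^2-Ka^2. \label{U}
\end{equation}
\end{proposition}

\subsection{CKVs of Bianchi I spacetimes}

We divide the metrics (\ref{metric}) into two classes, each of which is closed under equivalence.

\medskip
\noindent\emph{Class R} (regular): every CKV preserves the slices.

\noindent\emph{Class E} (exceptional): some CKV does not preserve the slices.

\medskip
\noindent The linear spatial isometries are the fields $S\bx$ with $S$ in
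\[
\fk=\{S:\ S^{\mathsf T}h(t)+h(t)S=0\ \text{ for all } t\}.
\]
In the theorem below, each model metric is understood to be restricted to an interval of $s$.

\begin{theorem}\label{main}
Let $g$ be a metric (\ref{metric}) with $n\ge3$.

(i) If $g$ is in Class R, then $\fc$ is spanned by the translations, the fields $S\bx$ with $S\in\fk$, and at most one further vector. The further vector exists if and only if $g$ is equivalent to
\begin{equation}
g_M=-ds^2+\big|e^{-sM}d\bx\big|^2 \label{gM}
\end{equation}
for some real $n\times n$ matrix $M$. It is then $Z=\partial_s+M\bx$.

(ii) The metric $g$ is in Class E if and only if it is equivalent to one of
\begin{align}
E_1:\quad&-ds^2+e^{2s}\sum_{i=1}^m(dx^i)^2+d\bz_{n-m}^2, && 2\le m\le n-1, \label{E1}\\
E_2:\quad&-ds^2+\sinh^2\!s\,dx^2+\cosh^2\!s\,dy^2+d\bz_{n-2}^2, && s>0, \label{E2}\\
E_3:\quad&-ds^2+a^2dx^2+(dy+\lambda b\,dx)^2+d\bz_{n-2}^2, && a>0,\ \ \ddot a=Ka,\ \ \dot b=a, \label{E3}
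\end{align}
where $K$ and $\lambda$ are real constants.

(iii) The conformal algebras of $E_1,E_2,E_3$ are those of Table \ref{tab}. In the first five rows every CKV is a KV of the model metric.
\end{theorem}

\begin{table}[ht]
\centering\small
\caption{The conformal algebras of Class E. Here $\fe(q)$ is the Euclidean algebra of $\R^q$, and $\mathfrak g_4$ is a central extension, by $\partial_y$, of the three dimensional Killing algebra of $-ds^2+a^2dx^2$.}\label{tab}
\smallskip
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
\hline\hline
Model & Local geometry & Conformal algebra & Dimension\\ \hline
$E_1$, $m\le n-2$ & $dS_{m+1}\times\R^{n-m}$ & $\so(1,m+1)\oplus\fe(n-m)$ & $\binom{m+2}2+\binom{n-m+1}2$\\
$E_2$, $n\ge4$ & $dS_3\times\R^{n-2}$ & $\so(1,3)\oplus\fe(n-2)$ & $\binom{n-1}2+6$\\
$E_3$, $\lambda=0$, $K\ne0$ & $(A)dS_2\times\R^{n-1}$ & $\so(1,2)\oplus\fe(n-1)$ & $\binom n2+3$\\
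$E_3$, $K=-\lambda^2\ne0$, $n\ge4$ & $AdS_3\times\R^{n-2}$ & $\so(2,2)\oplus\fe(n-2)$ & $\binom{n-1}2+6$\\
$E_3$, $\lambda\ne0$, $K\ne-\lambda^2$ & twisted & $\mathfrak g_4\oplus\fe(n-2)$ & $\binom{n-1}2+4$\\
all other cases & conformally flat & $\so(2,n+1)$ & $\binom{n+3}2$\\
\hline\hline
\end{tabular}
\end{table}

If $g=\Omega^2\hat g$ and $X=T\partial_s+Y$ is a KV of $\hat g$, then the conformal factor of $X$ with respect to $g$ is
\begin{equation}
\psi=\omega T,\qquad \omega=\frac{d\ln\Omega}{ds}. \label{psi}
\end{equation}
So, apart from the conformally flat case, the theorem also gives all KVs and HVs of $g$ at once.

The theorem covers locally defined CKVs as well. Let $J\subset I$ be an interval and $B\subset\R^n$ a ball. The CKVs on $J\times B$ form a finite dimensional space which is stable under the $\partial_i$. Their components are therefore exponential polynomials in $\bx$, and they extend to CKVs on $J\times\R^n$.

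\section{Class R: The Bianchi I spacetimes whose CKVs preserve the slices}\label{classR}

We prove Theorem \ref{main}(i). An FRW metric is equivalent to the Minkowski metric, whose boosts do not preserve the slices. Hence a metric of Class R is not FRW, and Proposition \ref{p1} applies in full.

By (\ref{norm}), the CKVs with $T=0$ are the fields $S\bx+v$ with $S\in\fk$. Modulo these there is at most one more CKV, and we may assume that it has $T>0$ and $v=0$. In the gauge $\Omega=T$ it is $Z=\partial_s+M\bx$, and (\ref{norm}) becomes
\[
\dot h=-(M^{\mathsf T}h+hM).
\]
Choose the origin of $s$ and the spatial basis so that $h(0)=1$. Then $h=e^{-sM^{\mathsf T}}e^{-sM}$, which is (\ref{gM}). Conversely, $Z$ is a KV of $g_M$ for every $M$. This proves (i).

For $g_M$ we have
\begin{equation}
\Theta(s)=e^{sM}\Theta_0e^{-sM},\qquad \Theta_0=-\tfrac12(M+M^{\mathsf T}). \label{ThetaM}
\end{equation}
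It follows that \emph{$g_M$ is diagonal if and only if $M$ commutes with $M^{\mathsf T}$}. Indeed, if $h$ is diagonal in a fixed basis then so is $\Theta(s)$. Its eigenvalues are constant, so $\Theta$ is constant and $[M,\Theta_0]=0$. Conversely, $[M,M^{\mathsf T}]=0$ gives $h=e^{2s\Theta_0}$.

In the notation of \cite{TPK}, the family $B_1$ has $M=\diag(1/c,\alpha_1/c,0)$, and $B_2$ has $M=\diag(1/\alpha_2,\alpha_1/\alpha_2,1)$ with $s=\ln\tau$. The metrics with $[M,M^{\mathsf T}]\ne0$ are the additional ones.

We also record a bound. With $h(t_0)=1$, the algebra $\fk$ consists of the skew matrices which commute with every $h(t)$. Some $h(t)$ is not a multiple of the identity, so $\fk\subset\so(j)\oplus\so(n-j)$ for some $1\le j\le n-1$. Hence in Class R
\begin{equation}
\dim\fc\le n+\binom{n-1}2+1=\binom n2+2. \label{boundR}
\end{equation}

\section{Class E: The Bianchi I spacetimes with a CKV which does not preserve the slices}\label{classE}

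We prove Theorem \ref{main}(ii). The KVs listed in appendix \ref{appB} show that $E_1$, $E_2$ and $E_3$ belong to Class E. Conversely, let $g$ be in Class E. An FRW metric is equivalent to $E_3$ with $a=1$ and $\lambda=0$, so we assume that $g$ is not FRW. Proposition \ref{p2} leaves two cases.

\subsection{Case E.I: exponential dependence on $\bx$}

Let $X=e^{k\cdot\bx}(\tau\partial_t+\xi)$ be a non-zero complex CKV with $k\ne0$, and put $\eta=h\xi$. Equations (\ref{ck1}) and (\ref{ck2}) read
\begin{equation}
h\dot\xi=\tau k,\qquad \tau\dot h+2k\eta=2\dot\tau h. \label{exp0}
\end{equation}
Since $n\ge3$, there is a real vector $w\ne0$ annihilated by both $\operatorname{Re}k$ and $\operatorname{Im}k$. Evaluating the second equation on $(w,w)$ gives $\tau\dot h(w,w)=2\dot\tau h(w,w)$. Therefore $\tau=c\sqrt{h(w,w)}$ for a complex constant $c$. If $c=0$ then $k\eta=0$, so $\eta=0$ and $X=0$, which is excluded. Dividing $X$ by $c$, we may assume that $\tau$ is real and positive on all of $I$. In the gauge $\Omega=\tau$, equations (\ref{exp0}) become
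\begin{equation}
h\dot\xi=k,\qquad \dot h=-2k\eta. \label{exp}
\end{equation}

\emph{Subcase 1: $\operatorname{Re}k$ and $\operatorname{Im}k$ are linearly dependent.} Choose coordinates with $k=\zeta\,dx$, where $\zeta\in\mathbb C$, and put $U=\zeta\xi$. Then $\dot h=-2\,dx\,(hU)$. Since $\dot h$ is real, so is $U$. Moreover $\dot U=\zeta^2h^{-1}dx$, so $\zeta^2$ is real. By Proposition \ref{p3} the metric is $E_3$.

\emph{Subcase 2: $\operatorname{Re}k$ and $\operatorname{Im}k$ are linearly independent.} Choose coordinates with $k=dx+i\,dy$. The quadratic form $k\eta$ is real, so $k\eta=\bar k\bar\eta$. The linear forms $k$ and $\bar k$ are not proportional. By unique factorization, $\eta=f\bar k$ for a real function $f(s)$. Hence
\begin{equation}
\dot h=-2f\,(dx^2+dy^2). \label{hdot}
\end{equation}
We complete the squares in $h$ at one instant, keeping $x$ and $y$ fixed. By (\ref{hdot}) we then have $h=h_2(s)+d\bz_{n-2}^2$ for all $s$, where $h_2$ involves only $dx$ and $dy$.

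From (\ref{exp}),
\[
\dot f\,\bar k=\dot\eta=h\dot\xi+\dot h\xi=\big(1-\eta(\xi)\big)\,k-k(\xi)\,f\,\bar k .
\]
The coefficient of $k$ must vanish, that is,
\[
1=\eta(\xi)=f^2h^{-1}(\bar k,\bar k)=f^2\,(h^{xx}-h^{yy}-2ih^{xy}).
\]
Thus $f$ has no zero and $h^{xy}=0$. We can write $h_2=A^2dx^2+B^2dy^2$ with $A,B>0$, and
\[
f^2(A^{-2}-B^{-2})=1,\qquad A\dot A=B\dot B=-f .
\]
It follows that $B^2-A^2$ is a positive constant $\ell^2$, and that
\[
\dot A^2=\frac{f^2}{A^2}=\frac{B^2}{\ell^2}=1+\frac{A^2}{\ell^2}.
\]
After a map $s\mapsto\pm s+s_0$ we get $A=\ell\sinh(s/\ell)$ and $B=\ell\cosh(s/\ell)$. Dividing the metric by $\ell^2$ gives $E_2$.

\subsection{Case E.II: linear dependence on $\bx$}

Let $X$ be a CKV with $T=\tau_0(t)+\tau_i(t)x^i$. The CKV $[\partial_i,X]$ has time component $\tau_i(t)$, so it preserves the slices. By Proposition \ref{p1}, all the $\tau_i$ are constant multiples of one positive function. After a change of gauge and of the spatial coordinates we therefore have $T=\tau_0(s)+x$.

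Proposition \ref{p1} also shows that $Q^k_{ij}=\partial_i\partial_jY^k$ is constant. We regard $Q$ as a symmetric bilinear map with values in $\R^n$. For constant spatial vectors $u,v,w$, equation (\ref{norm}) applied to $[u,X]$ gives
\begin{equation}
dx(u)\,\dot h(v,w)+h\big(Q(u,v),w\big)+h\big(v,Q(u,w)\big)=0. \label{Qeq}
\end{equation}
Add to (\ref{Qeq}) the same equation with $u$ and $v$ exchanged, and subtract the one with $u$ and $w$ exchanged. The result is
\begin{equation}
Q(u,v)=h(\Theta u,v)\,h^{-1}dx-dx(u)\,\Theta v-dx(v)\,\Theta u. \label{Q}
\end{equation}
Let $N$ be the hyperplane $\ker dx$.

\emph{Subcase 1: $Q$ vanishes on $N\times N$.} For $u\in N$, the map $Q(u,\cdot)$ is skew by (\ref{Qeq}), and it annihilates the hyperplane $N$. Hence it is zero. So $Q(u,v)=dx(u)\,dx(v)\,U$ for a constant vector $U$, and (\ref{Qeq}) becomes $\dot h=-2\,dx\,(hU)$. By Proposition \ref{p3} with $\epsilon=0$, the metric is $E_3$.

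\emph{Subcase 2: $Q(u_0,v_0)\ne0$ for some $u_0,v_0\in N$.} By (\ref{Q}), this constant vector is proportional to $h^{-1}dx$ at all times, so it is always orthogonal to $N$. We choose the remaining coordinates so that it is proportional to $\partial_x$. Then $h=a^2dx^2+h_N(s)$, and $\Theta$ preserves $N$. For $u,v\in N$, equation (\ref{Q}) gives
\begin{equation}
Q(\partial_x,\partial_x)=-\frac{\dot a}{a}\,\partial_x,\qquad Q(\partial_x,v)=-\Theta v,\qquad Q(u,v)=\frac{h(\Theta u,v)}{a^2}\,\partial_x. \label{Q3}
\end{equation}
All three expressions are constant. The first two show that $\mu=\dot a/a$ is constant and that $\Theta$ is a constant matrix. Since $\Theta$ is self-adjoint, we can choose coordinates on $N$ in which
\[
h_N=\sum_{\alpha=2}^n e^{2\mu_\alpha s}(dx^\alpha)^2 .
\]
The third expression now says that $\mu_\alpha e^{2(\mu_\alpha-\mu)s}$ is constant. So each $\mu_\alpha$ equals $0$ or $\mu$. Some $\mu_\alpha$ is non-zero, because $Q(u_0,v_0)\ne0$. Hence $\mu\ne0$, and the number $m$ of scale factors proportional to $e^{\mu s}$ is at least two. Also $m\le n-1$, because $g$ is not FRW. Normalizing $\mu$ to $1$ gives $E_1$.

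This proves Theorem \ref{main}(ii). Part (iii) is proved in appendix \ref{appB}.

\subsection{Consequences of the classification}

\begin{corollary}\label{c1}
A metric (\ref{metric}) is conformally flat if and only if it is equivalent to the Minkowski metric, to $-ds^2+s^2dx^2+d\bz_{n-1}^2$, or, for $n=3$ only, to the RT metric
\begin{equation}
-ds^2+\sin^2\!s\,dx^2+\cos^2\!s\,dy^2+dz^2. \label{RT}
\end{equation}
In particular every conformally flat Bianchi I metric is diagonal.
\end{corollary}

\begin{proof}
By (\ref{boundR}), a conformally flat metric is in Class E, so it falls in the last row of Table \ref{tab}. There are four possibilities.

The metric $E_3$ with $K=\lambda=0$ has $a$ affine in $s$, and gives the first two metrics. The metric $E_1$ with $m=n-1$, divided by $e^{2s}$, is the second one with time $e^{-s}$.

For $E_3$ with $K=-\lambda^2\ne0$ we may normalize to $\lambda=2$, $a=\sin2s$, $b=-\frac12\cos2s$. Then
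\[
a^2dx^2+(dy+\lambda b\,dx)^2=\sin^2\!s\,(dx+dy)^2+\cos^2\!s\,(dx-dy)^2,
\]
which gives (\ref{RT}) when $n=3$.

Finally, divide (\ref{RT}) by $\cos^2s$ and put $\sinh s'=\tan s$. The result is $E_2$ for $n=3$, with $y$ and $z$ exchanged.
\end{proof}

The metric $E_2$ for $n=3$ is the ART metric. So the two conformally flat families of \cite{TA,TPK} are in fact one family. For diagonal metrics, Corollary \ref{c1} is a special case of the known description of conformally flat multiply warped products \cite{BGV}.

\begin{corollary}\label{c2}
If (\ref{metric}) is not conformally flat then $\dim\fc\le\binom n2+3$. Equality holds exactly for the models of Table \ref{tab} in which the curved factor has constant curvature and dimension $2$ or $n-1$. In four dimensions, $\dim\fc\in\{3,4,5,6,15\}$ for every Bianchi I metric.
\end{corollary}

\begin{proof}
In the first four rows of Table \ref{tab} the dimension is $d(m)=\binom{m+2}2+\binom{n-m+1}2$, where $m+1$ is the dimension of the curved factor and $1\le m\le n-2$. The function $d$ is strictly convex and $d(1)=d(n-2)=\binom n2+3$. The fifth row and (\ref{boundR}) give smaller values.
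\end{proof}

For comparison, the sharp bound for all Lorentzian metrics of dimension $n+1$ which are not conformally flat is $\binom n2+4$ \cite{DT}. No Bianchi I metric attains it.

The fifth row of Table \ref{tab} is the new exceptional family in four dimensions. Its curved factor is a known geometry, namely spacelike warped $AdS_3$, warped flat space or warped $dS_3$, according to the sign of $K$ \cite{ALPSS,DMNW}. The simplest member gives
\begin{equation}
g=\Omega^2(s)\left[-ds^2+dx^2+(dy+s\,dx)^2+dz^2\right]. \label{example}
\end{equation}
Its conformal algebra is spanned by the three translations and
\[
X_1=\partial_s-x\partial_y,\qquad X_2=x\partial_s+s\partial_x-\tfrac12(x^2+s^2)\partial_y ,
\]
with conformal factors $\omega$ and $x\omega$. If $\omega$ is not constant, every non-zero combination of $X_1$ and $X_2$ is proper. We show in appendix \ref{appB} that no metric in the fifth row is locally conformal to a diagonal Bianchi I metric.

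\section{Exact Bianchi I solutions and conformal symmetries}\label{exact}

In this section $g=\Omega^2\hat g$, where $\hat g$ is a model metric. By (\ref{gauge}),
\begin{equation}
\hat\Theta=\Omega\,\Theta-\frac{d\Omega}{dt}\,1 . \label{Thetahat}
\end{equation}
We use two properties of the exceptional models.
\begin{itemize}
\item[(P1)] $\hat\Theta\,\partial_n=0$ for all of them.
\item[(P2)] $\hat\Theta$ is a function times a constant matrix only for $E_1$ and for $E_3$ with $\lambda=0$.
\end{itemize}
The first is evident. For the second, $E_2$ has $\hat\Theta=\diag(\coth s,\tanh s,0,\dots,0)$. For $E_3$ we have $\hat\Theta\,\partial_y=\frac{\lambda}{2a}(\partial_x-\lambda b\,\partial_y)$, and the direction of this vector varies with $s$ when $\lambda\ne0$.

\subsection{Kasner type metrics}

\begin{corollary}\label{c3}
The metric $-dt^2+\sum_it^{2p_i}(dx^i)^2$ admits a proper CKV if and only if all the exponents which differ from $1$ are equal to one another.
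\end{corollary}

\begin{proof}
With $t=e^s$ the metric is $e^{2s}g_M$, where $M=\diag(1-p_i)$.

Suppose that the condition holds. Then $g_M$ is the Minkowski metric or, up to scale, a metric (\ref{E1}) with $1\le m\le n$. It has a KV whose time component depends on $\bx$ (see (\ref{KV1})). By (\ref{psi}) this is a proper CKV of $g$.

Suppose conversely that there is a proper CKV and that the $p_i$ are not all equal. Since $Z$ is a HV, Theorem \ref{main}(i) shows that $g$ is in Class E. Let $\hat g$ now be its exceptional model. By (P1) and (\ref{Thetahat}) we have $\Omega=ct^q$, where $q$ is one of the exponents, and $\hat\Theta$ is a function times a constant matrix. By (P2), the exponents take only one other value $p$, and $a=t^{p-q}$ satisfies $d^2a/ds^2=Ka$ with $ds=dt/\Omega$. This says that $(p-q)(p-1)t^{2q-2}$ is constant. Hence $p=1$ or $q=1$.
\end{proof}

\subsection{Perfect fluid solutions}

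Consider the field equations $G_{ab}+\Lambda g_{ab}=(\rho+p)u_au_b+pg_{ab}$, with no equation of state assumed.

\begin{theorem}\label{fluid}
Let (\ref{metric}) be a perfect fluid solution with $n\ge3$ which is neither FRW nor flat. It admits a proper CKV if and only if, up to a constant factor and the choice of coordinates, it is one of
\begin{align}
&|\dot a|^{-\frac2{n-1}}\left[-ds^2+a^2dx^2+d\bz_{n-1}^2\right], && \ddot a=Ka,\quad Ka\dot a\ne0, \label{F1}\\
&e^{-\frac{2ms}{n-1}}\Big[-ds^2+e^{2s}\sum_{i=1}^m(dx^i)^2+d\bz_{n-m}^2\Big], && 2\le m\le n-2. \label{F2}
\end{align}
Both families have $\rho+p<0$ everywhere.
\end{theorem}

\begin{proof}
Since $R_{0i}=0$, we have $(\rho+p)u_i=0$. So $g$ is a perfect fluid solution exactly when $(R^i{}_j)$ is a multiple of the identity. Let $\sigma$ be the trace-free part of $\Theta$. By (\ref{ricci}) the condition is that $\sqrt{\det h}\,\sigma$ be constant. By (\ref{Thetahat}) this reads
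\begin{equation}
\Omega^{n-1}\sqrt{\det\hat h}\;\hat\sigma=\Sigma , \label{shear}
\end{equation}
where $\Sigma$ is a constant matrix. It is non-zero because $g$ is not FRW.

Let $g$ be in Class R. The only CKV which can fail to be a KV is $Z$, with $\hat g=g_M$. By (\ref{ThetaM}), $\tr\hat\sigma^2$ is constant, and it is positive because $\hat\sigma$ is self-adjoint and non-zero. Also $\sqrt{\det\hat h}=e^{-s\tr M}$. Equation (\ref{shear}) then gives $\omega=\tr M/(n-1)$. So $Z$ is a HV, and there is no proper CKV.

Let $g$ be in Class E. By (P1), $\hat\Theta$ is obtained from $\hat\sigma$ by subtracting its eigenvalue on $\partial_n$. Hence (\ref{shear}) is equivalent to the statement that $\Omega^{n-1}\sqrt{\det\hat h}\;\hat\Theta$ is constant and non-zero. By (P2) two cases remain.

For $E_3$ with $\lambda=0$, the condition is that $\Omega^{n-1}\dot a$ be a non-zero constant. The metric is flat if $K=0$ and is (\ref{F1}) otherwise. For $E_1$, the condition is that $\Omega^{n-1}e^{ms}$ be constant. The metric is flat if $m=n-1$ and is (\ref{F2}) otherwise. In (\ref{F1}) and (\ref{F2}) we have $\omega\ne0$. By (\ref{psi}), the KVs of $\hat g$ which do not preserve the slices are proper CKVs of $g$.

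It remains to find the sign of $\rho+p$. It is the sign of $R_{ab}l^al^b$ for the null vector $l=\partial_s+\partial_n$. Put $m=1$ for (\ref{F1}) and $K=1$ for (\ref{F2}). The conformal transformation law of the Ricci tensor gives
\[
R_{ab}l^al^b=-mK-(n-1)(\dot\omega-\omega^2).
\]
For (\ref{F1}) we have $\omega=-Ka/((n-1)\dot a)$, so $(n-1)\dot\omega=-K+(n-1)^2\omega^2$, and the right side is $-(n-1)(n-2)\omega^2<0$. For (\ref{F2}) we have $\omega=-m/(n-1)$, and the right side is $-m(n-1-m)/(n-1)<0$.
\end{proof}

Thus, if $\rho+p\ge0$ at even one point, a Bianchi I perfect fluid which is neither FRW nor flat has no proper CKV. This holds in every dimension $n+1\ge4$ and for every $\Lambda$. It covers the Kasner, dust and $\gamma$-law solutions examined one by one in \cite{TPK}, as well as all models with a homogeneous minimally coupled scalar field. For $n=3$, the corresponding results for perfect fluids were obtained in \cite{TA} when the scale factors are different and in \cite{AT} for LRS metrics; see also \cite{CT}.

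\section{Discussion}\label{disc}

Theorem \ref{main} completes the conformal classification of Bianchi I spacetimes in four and more dimensions. A metric (\ref{metric}) has a CKV other than a spatial isometry if and only if it is equivalent to $g_M$, $E_1$, $E_2$ or $E_3$. The proof does not divide into Petrov types and does not assume analyticity. It shows that one such CKV fixes the conformal class of the metric on the whole interval $I$.

In four dimensions, the diagonal members of the list are the metrics known from \cite{AT,TA,TPK}. The additional ones are $g_M$ with $[M,M^{\mathsf T}]\ne0$ and the twisted metrics $E_3$. In higher dimensions the conformally flat RT family has no counterpart. The products $dS_3\times\R^{n-2}$ and $AdS_3\times\R^{n-2}$ still occur, but for $n\ge4$ they are not conformally flat.

Theorem \ref{fluid} explains why the standard anisotropic fluid solutions have no proper CKV. Under the null energy condition, a proper CKV in a Bianchi I model which is neither FRW nor flat requires anisotropic stress.

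Two hypotheses are essential to the argument. The inequality $n\ge3$ supplies the vector $w$ in Case E.I, and the positivity of $h$ is used throughout. Three dimensional spacetimes and abelian groups with timelike orbits are therefore not covered.

\appendix

\section{Proof of Propositions \ref{p1}, \ref{p2} and \ref{p3}}\label{appA}

\textbf{Proposition \ref{p1}.} If $T=T(t)$, then (\ref{ck1}) gives $\dot Y=0$. Differentiating (\ref{ck2}) with respect to $x^l$ shows that $h_{ik}\,\partial_j\partial_lY^k$ is skew in $i,j$. It is also symmetric in $j,l$, so it vanishes. Hence $Y=M\bx+v$, and (\ref{ck2}) becomes (\ref{norm}).

Suppose that $T$ has a zero but does not vanish identically. We work in the gauge $\det h=1$. The trace of (\ref{norm}) gives $n\dot T=\tr M$, so $T$ is an affine function of time. After scaling $X$ and shifting the time we have $T=t$, and we may take $h(0)=1$. With $S=M-1$, equation (\ref{norm}) is
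\[
t\dot h=-(S^{\mathsf T}h+hS).
\]
At $t=0$ this says that $S$ is skew. So $t\dot h=Sh-hS$, and
\[
t\,\frac{d}{dt}\tr(h-1)^2=2\tr\big[(h-1)(Sh-hS)\big]=0 .
\]
Thus $\tr(h-1)^2$ is constant, and it vanishes at $t=0$. Therefore $h\equiv1$ and $g$ is FRW.

If $g$ is not FRW, it follows that evaluation at any fixed time is injective on the space of time components. That space has dimension at most one. \qed

\medskip
\noindent\textbf{Proposition \ref{p2}.} The operators $D_i=[\partial_i,\,\cdot\,]$ commute and act on the finite dimensional space $\fc\otimes\mathbb C$ by differentiating components. If one of them has a non-zero eigenvalue, then the corresponding eigenspace contains a common eigenvector, $D_iX=k_iX$ with $k\ne0$. This is case (a).

Otherwise all the $D_i$ are nilpotent, and the components of every CKV are polynomials in $\bx$. Take a CKV whose time component has degree $d\ge1$. Applying a suitable product of $d-1$ of the $D_i$ gives case (b). \qed

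\medskip
\noindent\textbf{Proposition \ref{p3}.} The first equation of (\ref{Ueq}) shows that $h$ is constant on $\ker dx$. We can therefore choose the coordinates $x^\alpha$, $\alpha=2,\dots,n$, so that
\[
h=a^2dx^2+\sum_\alpha(\theta^\alpha)^2,\qquad \theta^\alpha=dx^\alpha+\beta^\alpha(s)\,dx,\qquad a>0 .
\]
Put $\beta=\beta^\alpha\partial_\alpha$ and $\be=\partial_x-\beta$. Then $h\be=a^2dx$ and $h\partial_\alpha=\theta^\alpha$. Since
\[
\dot h=2\,dx\,\Big(a\dot a\,dx+\sum_\alpha\dot\beta^\alpha\theta^\alpha\Big),
\]
the first equation of (\ref{Ueq}) is equivalent to $U=-(\dot a/a)\,\be-\dot\beta$. The second becomes
\[
\frac{\dot a^2-a\ddot a}{a^2}\,\be+\Big(\frac{\dot a}{a}\,\dot\beta-\ddot\beta\Big)=\frac{\epsilon}{a^2}\,\be .
\]
This is equivalent to $\dot a^2-a\ddot a=\epsilon$ together with the constancy of $\dot\beta/a$. The derivative of $\dot a^2-a\ddot a$ is $-a^2$ times the derivative of $\ddot a/a$. So $\dot a^2-a\ddot a$ is constant exactly when $\ddot a=Ka$ for a constant $K$.

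A rotation of the $x^\alpha$ brings $\dot\beta/a$ to the form $\lambda\partial_y$. The constants of integration in the other components of $\beta$ are absorbed by adding multiples of $x$ to the $x^\alpha$. This gives the stated form of $h$, and the same computation gives the converse. \qed

\section{The conformal algebras of the exceptional spacetimes}\label{appB}

\textbf{Killing vectors.} Substitution in (\ref{ck1}) and (\ref{ck2}) shows that the following fields are KVs.

For $E_1$, with $j=1,\dots,m$ and sums over $i\le m$,
\begin{equation}
X_0=\partial_s-\sum_i x^i\partial_i,\qquad X_j=x^jX_0+\tfrac12\Big(\sum_i(x^i)^2-e^{-2s}\Big)\partial_j . \label{KV1}
\end{equation}
These formulas hold for all $1\le m\le n$.

For $E_2$, the real and imaginary parts of
\begin{equation}
e^{\pm x+iy}\,\big(\partial_s\mp\coth s\,\partial_x+i\tanh s\,\partial_y\big). \label{KV2}
\end{equation}

For $E_3$, with $U$ and $\epsilon$ as in (\ref{U}), the fields
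\begin{align}
&F'(x)\,\partial_s+F(x)\,U,\quad\text{where } F''=\epsilon F, && \text{if }\epsilon\ne0, \label{KV3}\\
&\partial_s+xU,\qquad x\partial_s+\tfrac12x^2U+\int\frac{\partial_x-\lambda b\,\partial_y}{a^2}\,ds, && \text{if }\epsilon=0. \label{KV4}
\end{align}
For these last fields the conformal equations reduce to (\ref{Ueq}).

Each model thus has a KV which does not preserve the slices. Moreover the KVs span the tangent space at every point, so all scalar curvature invariants of the models are constant.

\medskip
\noindent\textbf{Curvature.} The curved factors of $E_1$ and $E_2$ have constant curvature $1$. For $E_3$ put $\be=\partial_x-\lambda b\,\partial_y$. Then
\[
\Theta\be=\frac{\dot a}{a}\,\be+\frac{\lambda a}2\,\partial_y,\qquad \Theta\partial_y=\frac{\lambda}{2a}\,\be,\qquad \dot\be=-\lambda a\,\partial_y .
\]
By (\ref{ricci}), the Ricci tensor is diagonal in the frame $\partial_s,\be,\partial_y,\partial_3,\dots,\partial_n$, with eigenvalues
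\begin{equation}
K+\tfrac12\lambda^2,\quad K+\tfrac12\lambda^2,\quad -\tfrac12\lambda^2,\quad 0,\ \dots,\ 0. \label{eig}
\end{equation}
If $\lambda=0$, then $E_3$ is the product of a surface of curvature $K$ with $\R^{n-1}$. If $\lambda\ne0$, the three dimensional factor is not flat. It has constant curvature exactly when $K=-\lambda^2$, and this curvature is negative.

\medskip
\noindent\textbf{Conformal flatness.} Consider a product $\mathcal N\times\R^q$ of dimension at least four, where $q\ge1$ and $\mathcal N$ is not flat. If its Weyl tensor vanishes, then
\[
R_{abcd}=g_{ac}P_{bd}+g_{bd}P_{ac}-g_{ad}P_{bc}-g_{bc}P_{ad},
\]
where $P$ is the Schouten tensor. Let $z$ be a Cartesian coordinate of $\R^q$. The vanishing of $R_{azbz}$ gives $P=-P_{zz}\,g$ on $\mathcal N$, so all sectional curvatures of $\mathcal N$ equal $-2P_{zz}$. If there is a second coordinate $z'$, then $P_{z'z'}=P_{zz}$ and $0=R_{zz'zz'}=2P_{zz}$, so $\mathcal N$ is flat, which is excluded. Hence $q=1$ and, by Schur's lemma, $\mathcal N$ has constant curvature.

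Conversely, the product of a space of constant curvature with a line is conformally flat \cite[Proposition 2]{TPK}. The conformally flat models are therefore $E_1$ with $m=n-1$, $E_3$ with $K=\lambda=0$, and, for $n=3$, also $E_2$ and $E_3$ with $K=-\lambda^2$. These make up the last row of Table \ref{tab}.

\medskip
\noindent\textbf{Reduction to Killing vectors.} The reflection $\bx\mapsto-\bx$ is an isometry of (\ref{metric}). At $\bx=0$, and hence everywhere, the components $C_{0ijk}$ of the Weyl tensor therefore vanish. (This way of showing that a Weyl tensor is purely electric is standard; see \cite{HOW}.) In an orthonormal frame,
\[
|C|^2=C_{abcd}C^{abcd}=4\sum C_{0i0j}^2+\sum C_{ijkl}^2 .
\]
For a model which is not conformally flat, $|C|^2$ is thus a positive constant. Every CKV satisfies $X(|C|^2)=-4\psi|C|^2$, so $\psi=0$. Hence all CKVs of such a model, including the local ones, are KVs. This is an instance of the reduction used in \cite{DC,TA}.

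\medskip
\noindent\textbf{The first four rows of Table \ref{tab}.} Here the model is $\mathcal N\times\R^q$, where $\mathcal N$ is simply connected, of dimension $d\ge2$ and of non-zero constant curvature. The two factors are eigenspaces of the Ricci tensor with different eigenvalues. So if a KV vanishes at a point, its derivative there lies in $\so(1,d-1)\oplus\so(q)$. The Killing algebra thus has dimension at most $\binom{d+1}2+\binom{q+1}2$. The KVs of the two factors attain this number.

\medskip
\noindent\textbf{The fifth row.} Let $\lambda\ne0$ and $K\ne-\lambda^2$. By (\ref{eig}), $-\frac12\lambda^2$ is a simple eigenvalue of the Ricci tensor. Its unit eigenform is $\theta=dy+\lambda b\,dx$. Every KV therefore preserves $\theta$ and $d\theta=\lambda a\,ds\wedge dx$.

If a KV vanishes at a point, its derivative there annihilates $\partial_y$ and preserves the kernel of $d\theta$, which is spanned by $\partial_y,\partial_3,\dots,\partial_n$. So the derivative lies in $\so(1,1)\oplus\so(n-2)$, and
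\[
\dim\fc\le(n+1)+1+\binom{n-2}2=\binom{n-1}2+4 .
\]
This number is attained by $\fe(n-2)$ together with $\partial_x$, $\partial_y$ and the two fields (\ref{KV3}) or (\ref{KV4}). These last four fields span $\mathfrak g_4$. They commute with $\partial_y$ and project onto the three KVs of $-ds^2+a^2dx^2$. This completes the proof of Theorem \ref{main}(iii).

Finally, suppose that such a model $\hat g$ is conformal on an open set to a diagonal Bianchi I metric $g'=\Phi^2\hat g$. The translations of $g'$ are CKVs of $\hat g$, hence KVs of $\hat g$. So $\Phi$ depends only on the time coordinate of $g'$, and $\hat g$ is itself a diagonal Bianchi I metric in the coordinates of $g'$. By (\ref{ricci}) its Ricci tensor is diagonal in those coordinates. The eigendirection of a simple eigenvalue is then a coordinate direction, and is hypersurface orthogonal. This contradicts $\theta\wedge d\theta\ne0$.

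\end{document}
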